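\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{THEOREM}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\GL{\mathrm{GL}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\cB{\mathcal{B}}
\newcommand\cU{\mathcal{U}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\tX{{\widetilde X}}
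\newcommand\tA{{\widetilde A}}
\newcommand\LL{[[\lambda]]}
\newcommand\Conn{\mathcal{C}onn_\lambda}
\newcommand\tConn{\widetilde{\mathcal{C}onn}_\lambda}
\newcommand\Higgs{\mathcal{H}iggs}
\newcommand\MS{\mathbf{M}_\sharp}
\newcommand\Cn{\mathbf{Conn}_\lambda}
\newcommand\Cnf{\mathbf{Conn}'_{form}}
\newcommand\Hg{\mathbf{Higgs}}
\newcommand\ab{\mathrm{ab}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\res{res}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\diag{diag}

\title[Connections with a small parameter]{Connections with a small parameter and singular cameral covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe $G$-bundles with $\lambda$-connections on a smooth curve by abelian data, where $\lambda$ is a formal parameter. The description holds for every reductive group $G$ and every Higgs bundle with reduced cameral cover, and no other Higgs bundle admits one. We also find the exact open subset of the Hitchin base to which Arinkin's presentation of the moduli stack as a quotient by a foliation extends.
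\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a smooth curve and $G$ a reductive group. A $G$-bundle with a $\lambda$-connection over $\C\LL$ is a formal deformation of a Higgs bundle. One would like to describe it, like the Higgs bundle itself \cite{DG}, by abelian data on the spectral or cameral cover. Where the cover is unramified, this is the formal diagonalization of \cite{Wa,DS}. The difficulty lies at the branch points, where the diagonalizing series has poles of unbounded order.

Arinkin \cite{Ar} solved the problem for $G=\GL_2$ and smooth spectral curves. His first theorem identifies $\lambda$-connections with line bundles on the spectral curve equipped with a connection of residue $-1/2$ at each ramification point. His second theorem presents the corresponding formal moduli stack as the quotient of a moduli stack of such line bundles by a foliation. He observes that the results carry over to smooth cameral covers for any $G$. He leaves open a wider class, which for $\GL_m$ consists of all smooth spectral curves.

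For $G=\GL_m$, more is known from deformation quantization. Quantizations of line bundles on smooth Lagrangian subvarieties are constructed and classified in \cite{DAS,BGKP}, and this contains the classification of $\lambda$-connections with smooth spectral curve. Near a singular point of a plane curve, Colin de Verdi\`ere \cite{CdV} and Garay \cite{Ga} proved versal deformation theorems for scalar semiclassical operators, with the Milnor number as the number of parameters. These are local results, and they correspond to invertible sheaves on the spectral curve.

In this paper we find the exact range of both theorems of \cite{Ar}, for every $G$.

The first theorem extends to all Higgs bundles whose cameral cover is \emph{reduced} (Theorem~\ref{th:1}). The singularities of the cover are arbitrary, and the Higgs field need not be regular. For $\GL_m$, this means any torsion-free sheaf of rank one on any reduced spectral curve. A new feature appears at non-regular points. The abelian data there include a vector in a symplectic vector space, and a quadratic moment map of this vector is added to the residue of the connection. No further corrections are needed. If the cover is not reduced, an abelian description is impossible (Proposition~\ref{pp:nonreduced}).

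The second theorem extends to the \emph{non-degenerate} locus of Definition~\ref{df:nondeg}, which allows singular cameral covers and for $\GL_m$ is the locus of smooth spectral curves (Theorem~\ref{th:2}). It extends to no larger open subset of the Hitchin base (Theorem~\ref{th:3}).

\begin{remark}
The reduction to a formal disc and the plan of Section~\ref{sc:foliations} follow \cite{Ar}. There, all $\lambda$-connections on the disc with a given smooth spectral curve turn out to be isomorphic. In our setting they have moduli, and we must control the residue of the whole WKB series as a function of the moduli. We show that a part of this residue is a moment map, and then apply Moser's method. The symplectic form we use is a variant of the forms in \cite{Bo,Kr}.
\end{remark}

\subsection{Conventions and notation}
We work over $\C$, and $X$ and $G$ are connected. Let $T\subset G$ be a maximal torus, $\fh\subset\fg$ the Lie algebras, $W$ the Weyl group, and $r=\dim\fh$. Let $d_1,\dots,d_r$ be the degrees of the basic invariants, and let $\Delta\in\C[\fh]^W$ be the product of all roots. We fix an embedding $G\subset\GL_N$ and denote the trace form by $\langle\ ,\ \rangle$. It is non-degenerate on $\fg$ and on the Lie algebra of every subtorus.

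We write $S\LL$ for the $\lambda$-adic completion of $S\times\mathbb A^1$. A prime on a matrix means $d/dz$. Locally a $\lambda$-connection has the form $\lambda d+A\,dz$, and a gauge transformation $R$ replaces $A$ with $R^{-1}AR+\lambda R^{-1}R'$. Connections in families act along $X$ only. All categories are groupoids.

\section{Main results}

\subsection{$\lambda$-connections and abelian connections}
A Higgs bundle $(E,\phi)$ on $X$ has a \emph{characteristic}
\[
a\in\cB:=\bigoplus_i H^0(X,\Omega_X^{\otimes d_i}).
\]
We call $a$ \emph{reduced} if $\Delta(a)\ne0$. Equivalently, the cameral cover is reduced, or $\phi$ is generically regular semisimple. Let $X_u\subset X$ be the complement of the zeros of $\Delta(a)$. The cameral cover is a $W$-torsor over $X_u$; let $w_x\in W$ be its monodromy around $x\in X$.

\begin{definition}\label{df:nondeg}
A reduced characteristic $a$ is \emph{non-degenerate} at $x$ if
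\[
\ord_x\Delta(a)=\rk(w_x-1:\fh\to\fh).
\]
It is non-degenerate if this holds for all $x$.
\end{definition}

The difference of the two sides is twice the local $\delta$-invariant of \cite{Be,Ng}. For $\GL_m$, the condition says that the spectral curve is smooth. Lemma~\ref{lm:coxeter} makes it explicit for every $G$.

Let $a$ be reduced, and set $\fc:=\ker(\ad\phi)\subset\ad E$. Over $X_u$ this is a bundle $\ft$ of Cartan subalgebras, and $\ad E=\ft\oplus\ft^\perp$. Let $\pi$ be the projection to $\ft$. If $\phi=A_0\,dz$, then the connection $d+B\,dz$ preserves $\ft$ if and only if $A_0'+[B,A_0]\in\ft$. This condition determines the $\ft^\perp$-component of $B$ and leaves $\pi B$ free. Hence any connection $\partial$ on $E|_{X_u}$ can be written uniquely as
\begin{equation}\label{eq:natural}
\partial=\partial^\natural+\beta,\qquad \beta=[\phi,u],\quad u\in\ft^\perp,\qquad
\partial^\natural\text{ preserves }\ft .
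\end{equation}
For $\GL_m$, $\partial^\natural$ is a connection on the spectral line bundle.

The connection $D:=\pi\circ\partial$ on $\ft$ does not depend on $\partial$. Let $\fa_x$ be the space of $D$-horizontal sections of $\fc$ over the formal disc at $x$. It is the Lie algebra of a torus, and it embeds into the fiber $(\ad E)_x$ (Lemma~\ref{lm:H}). For $\partial$ meromorphic at $x$, define $\fm_x(\partial)\in\fa_x$ by
\begin{equation}\label{eq:moment}
\langle\fm_x(\partial),s\rangle=\tfrac12\res_x\langle s,[u,\beta]\rangle\qquad(s\in\fa_x).
\end{equation}

Call a Higgs bundle $(E,\phi)$ on $X\LL$ \emph{locally constant} if, locally on $X$, it is the trivial deformation of its reduction modulo $\lambda$. Such deformations are torsors over the commutative group $\exp(\lambda\fc\LL)$. The above constructions apply to them $\C\LL$-linearly.

\begin{definition}
Let $(E,\phi)$ be locally constant. A connection $\partial$ on $E$ over an open subset of $X$ is \emph{admissible} if it is regular on $X_u$, and at every $x\notin X_u$ it has at most a simple pole, with
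\[
\res_x\partial=\lambda\,\fm_x(\partial).
\]
An \emph{abelian connection} on $(E,\phi)$ is a global section of the sheaf of admissible connections modulo $[\phi,\ad E]$.
\end{definition}

Adding a section of $[\phi,\ad E]$ preserves admissibility; see \eqref{eq:weights}. Over $X_u$, an abelian connection is the same as the connection $\partial^\natural$. At $x\notin X_u$ it carries finitely many further parameters, given by the torsion of $\coker(\ad\phi)$. If $\phi$ is regular at $x$, there are no such parameters and $\fm_x=0$.

Let $\Conn(a)$ be the groupoid of $G$-bundles with $\lambda$-connections on $X\LL$ whose reduction has characteristic $a$. Let $\tConn(a)$ be the groupoid of triples $(E,\phi,\partial)$, where $(E,\phi)$ is locally constant with characteristic $a$ and $\partial$ is an abelian connection.

\begin{THEOREM}\label{th:1}
Let $X$ be a smooth curve, not necessarily projective, and let $a$ be a reduced characteristic. There is an equivalence
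\[
\cF:\tConn(a)\xrightarrow{\ \sim\ }\Conn(a)
\]
that commutes with restriction to open subsets of $X$ and with reduction modulo $\lambda$, and that is given over $X_u$ by $(E,\phi,\partial)\mapsto(E,\phi+\lambda\partial^\natural)$. If $a$ is non-degenerate, these compatibilities determine $\cF$ up to a unique isomorphism.
\end{THEOREM}

In general our $\cF$ depends on choices made at the degenerate points. For invertible spectral sheaves the theorem takes the following form.

\begin{corollary}\label{co:GL}
Let $G=\GL_m$, and let $\tX\subset T^*X$ be a reduced spectral curve with dualizing sheaf $\omega_\tX$ and local equation $f(z,\xi)=0$, monic in $\xi$. The groupoid of $\lambda$-connections whose reduction is given by an invertible sheaf on $\tX$ is equivalent to the groupoid of pairs $(l,\partial)$ of the following kind: $l$ is a line bundle on $\tX\LL$, and $\partial$ is a connection on $l$ away from the ramification locus such that
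\[
\frac{\partial e}{e}+\frac12\,d\log f_\xi\in\omega_\tX\LL
\]
for local generators $e$ of $l$.
\end{corollary}

At a smooth point of $\tX$ with ramification index $k$, this means a simple pole with residue $-(k-1)/2$. For $m=2$ and smooth $\tX$ we recover \cite[Theorem~1]{Ar}.

\begin{example}
Take $G=\GL_2$ and $\phi=\diag(z,0)\,dz$. The spectral curve has a node, and the spectral sheaf is not invertible. Abelian connections on the formal disc have unique representatives
\[
d+\begin{pmatrix}t_1+\lambda pq/z&p\\ q&t_2-\lambda pq/z\end{pmatrix}dz,
\qquad t_i\in\C[[z,\lambda]],\quad p,q\in\C\LL .
\]
So we get a line bundle on each branch, two maps $p,q$ between the fibers at the node, and connections with residues $\pm\lambda pq$.
\end{example}

Objects of $\tConn(a)$ have commutative automorphism groups. The next statement therefore shows that the hypothesis of Theorem~\ref{th:1} is necessary for a description of this kind.

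\begin{proposition}\label{pp:nonreduced}
Suppose the characteristic of $(E,\phi)$ is not reduced. On the formal disc at a general point of $X$, $(E,\phi)$ is the reduction of a $\lambda$-connection with non-commutative automorphism group.
\end{proposition}

\begin{proof}
Take the Jordan decomposition of $\phi$ over a finite extension of $\C(X)$. Since there are finitely many nilpotent orbits, at a general point we can write $\phi=(h(z)+e)dz$. Here $h(z)$ is central in a non-abelian Levi subalgebra $\mathfrak l$, and $e\in\mathfrak l$ is a constant nilpotent. For $v\in\mathfrak l$ and large $n$, the element $\lambda^n\exp(-\lambda^{-1}z\ad e)v$ lies in $\lambda\fg[z,\lambda]$ and is horizontal for $\lambda d+\phi$. The exponentials of these elements are automorphisms, and they do not all commute.
\end{proof}

\subsection{The moduli stack}
Now let $X$ be projective of genus $g\ge2$. Let $\Cn$ be the moduli stack of triples $(E,\nabla,\lambda)$ with $\lambda\in\C$, and let $\Hg\subset\Cn$ be the locus $\lambda=0$. Denote by $\cB'\subset\cB$ the set of non-degenerate characteristics. It is open (Lemma~\ref{lm:Dbar}), and it contains the dense set of smooth cameral covers. All Higgs fields over $\cB'$ are everywhere regular (Lemma~\ref{lm:Y}).

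We say that $E$ has \emph{degree zero} if the line bundles associated with all characters of $G$ do. Let $\Hg'\subset\Hg$ be the open substack of Higgs bundles of degree zero with characteristic in $\cB'$. Let $\Cnf$ be the formal completion of $\Cn$ along $\Hg'$.

For an open set $\cU\subset\cB$ of reduced characteristics, let $\MS(\cU)$ be the stack of triples $(E,\phi,\partial)$ on $X$, where $\phi$ is everywhere regular with characteristic in $\cU$, and $\partial$ is a section of the sheaf of connections on $E$ modulo $[\phi,\ad E]$. Set $\MS:=\MS(\cB')$. We will see that $\MS$ is smooth and that the projection $p_\sharp:\MS\to\Hg'$ is a torsor over the vector group $\cB$.

Every $\eta\in\cB$ gives two vector fields on $\MS$. The field $\zeta_0(\eta)$ comes from the action of $\cB$: it moves $\partial$ and fixes $(E,\phi)$. The isomonodromic field $\zeta_\infty(\eta)$ moves the characteristic in the direction $\eta$ and fixes $(E,\partial^\natural)$ over $X_u$ (Lemma~\ref{lm:isomon}). Set
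\[
\zeta_\lambda(\eta):=\zeta_0(\eta)-\lambda\zeta_\infty(\eta).
\]

\begin{THEOREM}\label{th:2}
\begin{enumerate}
\item For every $\lambda\in\C$, the fields $\zeta_\lambda(\eta)$ commute and span a foliation of rank $\dim\cB$ on $\MS$.
\item For formal $\lambda$, they integrate to an action of $\cB$ on $\MS\LL$.
\item There is a canonical morphism $\Phi:\MS\LL\to\Cnf$ over $\C\LL$, with reduction $p_\sharp$, that is a torsor for this action. Thus $\Cnf=\MS\LL/\cB$.
\end{enumerate}
\end{THEOREM}

In view of Theorem~\ref{th:1}, one might expect Theorem~\ref{th:2} to hold for all reduced characteristics, at least for regular Higgs fields. In fact it fails near every degenerate characteristic.

\begin{THEOREM}\label{th:3}
Let $\cU\subset\cB$ be an open set of reduced characteristics. Suppose that the restriction of $\Phi$ to $\MS(\cU\cap\cB')\LL$ extends, as a deformation of $p_\sharp$, to a morphism $\MS(\cU)\LL\to\Cn$. Then $\cU\subset\cB'$.
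\end{THEOREM}

\subsection{Organization}
Section~\ref{sc:reduction} reduces Theorem~\ref{th:1} to a statement on the formal disc. That statement and Corollary~\ref{co:GL} are proved in Section~\ref{sc:disc}. Theorems~\ref{th:2} and~\ref{th:3} are proved in Sections~\ref{sc:foliations} and~\ref{sc:sharp}.

\section{Reduction of Theorem \ref{th:1} to the formal disc}\label{sc:reduction}

\subsection{The unramified case}
We need the classical diagonalization \cite{Wa,DS} in the following form. It applies on a curve, on a family of curves, and on a punctured formal disc.

\begin{lemma}\label{lm:wasow}
Let $\phi$ be an everywhere regular semisimple Higgs field on $E$.
\begin{enumerate}
\item For a connection $\partial$ on $E\LL$, there is a unique $U\in\ft^\perp\LL$ such that $\exp(-\lambda U)$ transforms $\phi+\lambda\partial$ into $\phi+\lambda\partial^\ab$ with $\partial^\ab$ preserving $\ft$. In the notation \eqref{eq:natural},
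\begin{equation}\label{eq:wkb}
U\equiv u\pmod\lambda,\qquad
\partial^\ab\equiv\partial^\natural+\tfrac\lambda2\,\pi[u,\beta]\pmod{\lambda^2}.
\end{equation}
Adding $\lambda^kB$ to $\partial$ adds $\lambda^k\pi B$ to $\partial^\ab$ modulo $\lambda^{k+1}$.
\item If $\partial_1$ and $\partial_2$ preserve $\ft$, then every gauge transformation from $\phi+\lambda\partial_1$ to $\phi+\lambda\partial_2$ centralizes $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding $\lambda^kU_k$ to $U$ changes the transformed connection by $-\lambda^k[\phi,U_k]$ modulo $\lambda^{k+1}$. Since $\ad\phi$ is bijective on $\ft^\perp$, this determines $U$ recursively and gives the last assertion. The element $\exp(-\lambda u)$ transforms $\phi+\lambda\partial$ into
\[
\phi+\lambda\partial^\natural+\lambda^2\bigl(\tfrac12[u,\beta]-\partial^\natural u\bigr)+O(\lambda^3).
\]
As $\pi\partial^\natural u=0$, we get \eqref{eq:wkb}.

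(2) The transformation centralizes $\phi$ modulo $\lambda$. So it factors as $h\exp(-\lambda U)$, where $h$ centralizes $\phi$ and $U\in\ft^\perp\LL$. The transform of $\partial_1$ by $h$ still preserves $\ft$, and (1) gives $U=0$.
\end{proof}

Deformations of $G$-bundles are locally trivial on $X$. Hence the lemma shows that $(E,\phi,\partial)\mapsto(E,\phi+\lambda\partial^\natural)$ is an equivalence over $X_u$.

\subsection{The local statement}
Let $\Higgs(a)$ be the groupoid of Higgs bundles with characteristic $a$. As in \cite{Ar}, set
\[
\cC(a):=\Conn(a|_{X_u})\times_{\Higgs(a|_{X_u})}\Higgs(a).
\]
Both $\Conn(a)$ and $\tConn(a)$ map to $\cC(a)$. The compatibilities in Theorem~\ref{th:1} mean that, over every open subset of $X$, $\cF$ commutes with these two functors. All the definitions make sense on a formal disc, where locally constant means constant.

\begin{theorem}\label{th:disc}
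Let $a$ be a reduced characteristic on the formal disc.
\begin{enumerate}
\item There is an equivalence $\tConn(a)\to\Conn(a)$ that commutes, up to an isomorphism, with the functors to $\cC(a)$.
\item The functor $\Conn(a)\to\cC(a)$ is fully faithful if and only if $a$ is non-degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:1}]
Apply formal gluing \cite{BL} modulo each power of $\lambda$. An object of $\Conn(a)$ is then the same as an object over $X_u$, objects on the formal discs at the points $x\notin X_u$, and isomorphisms over the punctured discs.

The same holds for $\tConn(a)$. Indeed, locally constant deformations of a given Higgs bundle are torsors over $\exp(\lambda\fc\LL)\simeq\prod_{k\ge1}\fc$. Logarithmic connections modulo $[\phi,\ad E]$ form a torsor over a coherent sheaf on $X\LL$. Finally, admissibility is a condition on the formal discs.

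We obtain $\cF$ by gluing the equivalence over $X_u$ with the equivalences of Theorem~\ref{th:disc}(1), using the same local equivalences for all open subsets of $X$. If $a$ is non-degenerate, then $\Conn(a)\to\cC(a)$ is fully faithful by gluing and Theorem~\ref{th:disc}(2). This gives the uniqueness.
\end{proof}

\section{$\lambda$-connections on the formal disc: Theorem \ref{th:disc}}\label{sc:disc}

Set $O=\C[[z]]$, $F=\C((z))$, $\fg_O=\fg\otimes O$ and $\fg_F=\fg\otimes F$. We treat each isomorphism class of Higgs bundles separately. So fix $\phi=A_0\,dz$, where $A_0\in\fg_O$ is regular semisimple over $F$. Let $\ft\subset\fg_F$ be its centralizer. Define $b\in\ft^\perp$ by $A_0'+[b,A_0]\in\ft$, so that
\[
(d+B\,dz)^\natural=d+(b+\pi B)dz .
\]
In this section we drop $dz$ from $D$, so $Dt=\pi(t')$.

\subsection{The centralizer}
Over some $\C((z^{1/e}))$ we can conjugate $\ft$ to $\fh$. This identifies $\ft$ with the space of $\fh$-valued Laurent series in $z^{1/e}$ whose monodromy is $w=w_x$, and it identifies $D$ with $d/dz$. Let $\fs=\fh^w=\ker D$ be the constant series, and let $\ft_+$ be the series of positive order. Then
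\[
\ft=D\ft\oplus z^{-1}\fs .
\]
Let $\res:\ft\to\fs$ be the coefficient of $z^{-1}$. For $P,Q\in\fg_F$, set $(P,Q):=\res_{z=0}\langle P,Q\rangle dz$. Thus $(t,s)=\langle\res t,s\rangle$ for $t\in\ft$ and $s\in\fs$.

We have $\fc=\ft\cap\fg_O$ and $\fa=\fs\cap\fc$. Set $\fc_+=\ft_+\cap\fc$, and let $H$ be the centralizer of $A_0$ in $G(O)$.

\begin{lemma}\label{lm:H}
We have $\fc=\fa\oplus\fc_+$ and $H=\Gamma\times\exp(\fc_+)$, where $\Gamma$ is a diagonalizable group with Lie algebra $\fa$. After conjugating $A_0$ by $G(O)$, we may assume that $\Gamma\subset G(\C)$.
\end{lemma}

\begin{proof}
The eigenvalues of $h\in H$ are units. So in the above identification $h=\gamma\exp(t)$, with $\gamma\in T^w$ and $t\in\ft_+$. Group together the eigenvalues of $h$ that have the same constant term. By Hensel's lemma, the corresponding projectors lie in $O[h]$. The element $\gamma$ is a combination of these projectors with non-zero constant coefficients, so $\gamma\in G(O)$. Then $\exp(t)\in G(O)$ is unipotent modulo $z$, and therefore $t\in\fc_+$. Conversely, $\exp(\fc_+)\subset H$.

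The same argument decomposes $\fc$, and it shows that $\exp(\fa)\subset H$. So the closed subgroup $\Gamma:=H\cap T^w$ of $T^w$ has Lie algebra $\fa$. Since $H^1(\Gamma,\fg)=0$, the embedding $\Gamma\to G(O)$ can be conjugated, one power of $z$ at a time, to its value at $z=0$.
\end{proof}

From now on $\Gamma$ and $\fa$ consist of constant matrices. They commute with $A_0$, $b$ and $\ft$. Set
\[
\fn=\ft^\perp\cap\fg_O,\qquad \fc^\vee=\pi(\fg_O),\qquad \fn^\vee=(1-\pi)(\fg_O).
\]
The lattice $\fg_O$ is self-dual, so $\fc^\vee$ and $\fn^\vee$ are the lattices dual to $\fc$ and $\fn$. Note that $D\fc\subset\fc^\vee$ and $[A_0,\fg_O]=[A_0,\fn^\vee]\subset\fn$.

Choose a $\Gamma$-stable complement $V$ to $[A_0,\fg_O]$ in $\fn$. Choose also a subspace $K\subset\fg_O^\Gamma$ that $\pi$ maps isomorphically onto a complement to $D\fc$ in $\fc^\vee$. Set
\[
Y:=K\oplus V\subset\fg_O .
\]
Define a $\Gamma$-invariant skew form on $\ft^\perp$ by $\omega(P,Q):=((\ad A_0)^{-1}P,Q)$.

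\begin{lemma}\label{lm:Y}
\begin{enumerate}
\item The radical of $\omega|_\fn$ is $[A_0,\fg_O]$. Hence $\omega$ is symplectic on $V$.
\item $\res(\fc^\vee)=\res(\pi K)$ is the orthogonal complement $\fa^\perp$ of $\fa$ in $\fs$.
\item $\dim Y=\ord\Delta(a)-r+\dim\fa$.
\item $V=0$ if and only if $A_0(0)$ is regular. Moreover, $Y=0$ if and only if $a$ is non-degenerate, and in that case $\fa=\fs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\omega(P,\fn)=0$ if and only if $(\ad A_0)^{-1}P\in\fn^\vee$.

(2) An element $s\in\fs$ is orthogonal to $\res(\fc^\vee)$ if and only if $(\fc^\vee,s)=0$, that is, $s\in\fc$. Also, $\res$ vanishes on $D\fc$.

(3) Set $\ell=\dim\fg_O/(\fc\oplus\fn)=\dim\fc^\vee/\fc=\dim\fn^\vee/\fn$. The determinant of $\ad A_0$ on $\ft^\perp$ is $\Delta(a)$, so $\dim V=\ord\Delta(a)-\ell$. For large $n$, the lattice $\Lambda=z^n\ft_+$ lies in $\fc$, and $D$ maps it bijectively onto $z^{-1}\Lambda$. Computing the index of $D:\fc\to\fc^\vee$, we get
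\[
\dim K-\dim\fa=\dim(\fc^\vee/z^{-1}\Lambda)-\dim(\fc/\Lambda)=\ell-r .
\]

(4) The space $V$ is isomorphic to the torsion of $\fg_O/[A_0,\fg_O]$. It vanishes exactly when the rank of $\ad A_0$ does not drop at $z=0$. Next, (3) can be written as
\[
\dim Y+\dim\fa^\perp=\ord\Delta(a)-\rk(w-1),
\]
and $Y=0$ implies $\fa^\perp=0$ by (2).
\end{proof}

For $B\in\fg_O\LL$, write $\fm(B)=\fm_x(d+B\,dz)$, and decompose $B=\sum B_\chi$ by the weights of $\fa$. For $\chi\ne0$ we have $B_\chi\in\fn\LL$, and $B_\chi\,dz$ is also the $\chi$-component of $\beta$. So \eqref{eq:moment} becomes
\begin{equation}\label{eq:weights}
\langle\fm(B),s\rangle=\tfrac12\sum_{\chi\ne0}\chi(s)\,\omega(B_\chi,B_{-\chi}).
\end{equation}
By Lemma~\ref{lm:Y}(1), this depends only on $B$ modulo $[A_0,\fg_O]\LL$, and it vanishes if $V=0$. For $y=k+v\in K\oplus V$ it equals $\frac12\omega([s,v],v)$. Thus $\fm|_Y$ is the quadratic moment map of $V$.

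Adding a $\ft$-valued form to $\partial$ does not change $\beta$. Therefore the admissible connections are exactly
\[
\partial_B:=d+\bigl(B+\lambda z^{-1}\fm(B)\bigr)dz,\qquad B\in\fg_O\LL .
\]

\subsection{Normal forms}
Set $\Gamma\LL:=\Gamma\times\exp(\lambda\fa\LL)$. This is the group of $\C\LL$-points of $\Gamma$.

\begin{lemma}\label{lm:normal}
The assignments
\[
y\mapsto\lambda d+(A_0+\lambda y)dz\qquad\text{and}\qquad y\mapsto(A_0\,dz,\partial_y)
\]
identify the quotient groupoid $Y\LL/\Gamma\LL$ with the full subgroupoids of $\Conn(a)$ and $\tConn(a)$, respectively, formed by the objects whose reduction is isomorphic to $A_0\,dz$.
\end{lemma}

\begin{proof}
The objects of the first subgroupoid can be written as $A_0+\lambda B$, with $B=\sum\lambda^kB_k\in\fg_O\LL$. The morphisms are the $R\in G(O\LL)$ whose reduction lies in $H$. Choose a complement $\fp$ to $\fc$ in $\fg_O$. By Lemma~\ref{lm:H} and successive approximation, every such $R$ is uniquely a product
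\[
R=\gamma\prod_{k\ge0}\exp(\lambda^kc_k)\exp(\lambda^{k+1}p_k),
\qquad\gamma\in\Gamma\LL,\quad c_k\in\fc_+,\quad p_k\in\fp ,
\]
with $k$ increasing from left to right.

The two factors with index $k$ do not change $B_j$ for $j<k$. The first adds $Dc_k$ to $\pi B_k$, and the second adds $[A_0,p_k]$ to $B_k$. The maps $D:\fc_+\to D\fc$ and $\ad A_0:\fp\to[A_0,\fg_O]$ are bijective. So exactly one pair $(c_k,p_k)$ brings $B_k$ into $Y$. This proves essential surjectivity. Now suppose $R$ carries one normal form to another. Since $\gamma$ preserves normal forms, induction on $k$ gives $c_k=p_k=0$, and so $R=\gamma$.

For the second subgroupoid, the automorphism group of the constant deformation of $A_0\,dz$ is $\Gamma\LL\times\exp(\fc_+\LL)$. The element $\exp(c)$ transforms $\partial_B$ into $\partial_C$ with $\pi C=\pi B+Dc$. Exactly one $c\in\fc_+\LL$ gives $\pi C\in\pi K\LL$. This condition says that $C$ is congruent modulo $[A_0,\fg_O]\LL$ to an element of $Y\LL$, and that element is unique.
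\end{proof}

\subsection{The residue as a moment map}
Lemma~\ref{lm:normal} gives an equivalence of the two groupoids, but we must correct it to make it compatible with restriction to the punctured disc.

By a \emph{formal map} from $Y$ to a vector space $M$ we mean an element of $(M\otimes\C[Y])\LL$. It can be evaluated on $Y\LL$. A formal map $Y\to Y$ that is the identity modulo $\lambda$ is invertible.

Apply Lemma~\ref{lm:wasow} to $A=A_0+\lambda y$. We get a gauge transformation $R=R(y)=\exp(-\lambda U(y))$ that carries $A$ to
\[
\tA=A_0+\lambda(b+t(y)),\qquad t(y)\equiv\pi y\pmod\lambda .
\]
By the recursion, $U:Y\to\ft^\perp$ and $t:Y\to\ft$ are formal maps. By uniqueness, $U$ is $\Gamma$-equivariant and $t$ is $\Gamma$-invariant. Set $\rho:=\res t:Y\to\fs$.

\begin{proposition}\label{pp:moser}
There is a $\Gamma$-equivariant formal map $\Psi:Y\to Y$, equal to the identity modulo $\lambda$, such that
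\[
\rho(\Psi(y))=\res(\pi y)+\lambda\fm(y).
\]
\end{proposition}

\begin{proof}
We use differential forms along $V$, with $K$ as a space of parameters, and write $d_V$ for their differential.

\emph{Step 1: a closed form.} For a vector field $\xi$ along $V$, set $\theta_\xi=(\xi R)R^{-1}$. Let $\nabla=\lambda\frac d{dz}+\ad A$. Differentiating the formula for the gauge transformation gives
\begin{equation}\label{eq:variation}
R(\xi\tA)R^{-1}=\xi A+\nabla\theta_\xi .
\end{equation}
Consider the $\Gamma$-invariant $2$-form
\begin{equation}\label{eq:sigma}
\begin{split}
\sigma(\xi,\nu)&:=(\xi A,\theta_\nu)-(\nu A,\theta_\xi)+(A,[\theta_\xi,\theta_\nu])+\lambda(\theta_\xi',\theta_\nu)\\
&\phantom{:}=(R(\xi\tA)R^{-1},\theta_\nu)-(\nu A,\theta_\xi).
\end{split}
\end{equation}
By the Maurer--Cartan equation, the first three terms form the differential of the $1$-form $(A,\theta)$. The fourth term is closed, because $(P',Q)$ is a $2$-cocycle on $\fg_F$. So $\sigma$ is closed.

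For constant $\xi\in V$ we have $\xi A=\lambda\xi$ and $\theta_\xi=-\lambda(\ad A_0)^{-1}\xi+O(\lambda^2)$. Also $\xi\tA=O(\lambda^2)$, since $\pi\xi=0$. Hence
\[
\sigma=\lambda^2\omega_\lambda,\qquad\omega_\lambda\equiv\omega\pmod\lambda .
\]

\emph{Step 2: its moment map.} For $s\in\fa$, let $\xi_s$ be the vector field $y\mapsto[s,y]$. By equivariance, $\xi_s\tA=0$ and $\theta_{\xi_s}=s-RsR^{-1}$. We have $(\nu A,s)=0$, because both arguments are regular. We also have $\nabla(RsR^{-1})=R[\tA,s]R^{-1}=0$. By \eqref{eq:sigma}, \eqref{eq:variation} and integration by parts,
\[
\sigma(\xi_s,\nu)=(\nu A,RsR^{-1})=(\nu\tA,s)-(\nabla\theta_\nu,RsR^{-1})=\lambda\,\nu\langle\rho,s\rangle .
\]
In other words,
\begin{equation}\label{eq:ham}
d_V\langle\rho,s\rangle=\lambda\,\iota_{\xi_s}\omega_\lambda .
\end{equation}

Moreover, $\langle\rho(y),s\rangle=0$ for $y\in Y^\Gamma\LL$. Indeed, $U$ then commutes with $s$, so
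\[
\langle R^{-1}R',s\rangle=-\lambda\langle U,s\rangle'=0 .
\]
Hence $\langle\tA,s\rangle=\langle A,s\rangle$, and this function has no pole.

\emph{Step 3: Moser's argument.} Suppose $\omega_\lambda\equiv\omega+\lambda^n\omega_n$ modulo $\lambda^{n+1}$, with $n\ge1$. The form $\omega_n$ is closed, invariant and polynomial. By the Poincar\'e lemma, $\omega_n=d_V\iota_\xi\omega$ for an invariant polynomial vector field $\xi$ along $V$. Pulling back by $\exp(-\lambda^n\xi)$ removes $\omega_n$.

In the limit we obtain an equivariant formal map $\Psi_1$ over $K$, equal to the identity modulo $\lambda$, with $\Psi_1^*\omega_\lambda=\omega$. Since $d_V\langle\fm,s\rangle=\iota_{\xi_s}\omega$, equation \eqref{eq:ham} shows that $\langle\rho\circ\Psi_1-\lambda\fm,s\rangle$ is constant along $V$. It vanishes on $K$, because $\Psi_1$ maps $K$ to $\Gamma$-fixed points. Therefore
\[
\rho(\Psi_1(y))=\res(\pi y)+\lambda\fm(y)+\lambda f(y)
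\]
for an invariant formal map $f:Y\to\fa^\perp$.

\emph{Step 4: the remaining components.} By Lemma~\ref{lm:Y}(2), the map $\res\circ\pi:K\to\fa^\perp$ has a linear section $j$. Set $\Psi_2(y)=y+\lambda jf(y)$. Since $\fm$ does not depend on the $K$-component, we have
\[
\rho\circ\Psi_1=(\res\circ\pi+\lambda\fm)\circ\Psi_2 .
\]
Take $\Psi=\Psi_1\circ\Psi_2^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:disc}}
(1) Using Lemma~\ref{lm:normal}, define the equivalence by
\[
(A_0\,dz,\partial_y)\mapsto\lambda d+(A_0+\lambda\Psi(y))dz
\]
on objects and by the identity of $\Gamma\LL$ on morphisms. It commutes with reduction modulo $\lambda$.

By Proposition~\ref{pp:moser}, the invariant formal map
\[
t(\Psi(y))-\pi y-\lambda z^{-1}\fm(y)
\]
has zero residue. It is also divisible by $\lambda$. Applying a linear right inverse of $D:\ft\to D\ft$, we write it as $\lambda D\tau(y)$ for an invariant formal map $\tau:Y\to\ft$. Then $R(\Psi(y))\exp(-\lambda\tau(y))$ transforms $\lambda d+(A_0+\lambda\Psi(y))dz$ into $\phi+\lambda\partial_y^\natural$. This transformation is the identity modulo $\lambda$, so it is an isomorphism in $\cC(a)$. It is $\Gamma\LL$-equivariant in $y$, so it is natural.

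(2) By (1), we may consider $\tConn(a)\to\cC(a)$ instead. By Lemmas~\ref{lm:wasow}(2) and~\ref{lm:H}, the image of any $y$ has automorphism group $\Gamma\times\exp(\lambda\fs\LL)$. If $a$ is non-degenerate, then $Y=0$ and $\fa=\fs$, so the functor is fully faithful.

Now let $a$ be degenerate. If $\fa\ne\fs$, the functor is not surjective on automorphisms. If $\fa=\fs$, take a non-zero $\fa$-weight vector $y\in Y$. Then $\fm(y)=0$, and $\pi y=Dt$ for some $t\in\ft$ by Lemma~\ref{lm:Y}(2). So $\exp(\lambda t)$ identifies the images of the non-isomorphic objects $0$ and $\lambda y$. \qed

\subsection{Proof of Corollary \ref{co:GL}}
Let $p:\tX\to X$ be the projection. Invertible spectral sheaves correspond to everywhere regular Higgs fields. For these, $\fc=p_*O_\tX$, and locally constant deformations are line bundles $l$ on $\tX\LL$. Since $V=0$ at all points, admissible connections are regular, and an abelian connection is determined by the connection $\partial^\natural$ on $l$. The possible $\partial^\natural$ form a torsor over $\fc^\vee\otimes\Omega_X\LL=p_*\omega_\tX\LL$. So it suffices to compute one of them locally.

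Take the connection on $p_*l$ for which $e,\xi e,\dots,\xi^{m-1}e$ are horizontal. Let $P_i(z,\xi)$ be the Lagrange polynomial in $\xi$ that equals $1$ on the sheet $\xi=\xi_i(z)$ and $0$ on the other sheets. On the $i$-th sheet,
\[
\frac{\partial^\natural e}{e}=\frac{\partial P_i}{\partial z}dz=-\frac{\partial P_i}{\partial\xi}d\xi
=-\frac{f_{\xi\xi}}{2f_\xi}d\xi=-\frac12d\log f_\xi+\frac{f_{\xi z}}{2}\frac{dz}{f_\xi}.
\]
The form $dz/f_\xi$ generates $\omega_\tX$, and the corollary follows from Theorem~\ref{th:1}. \qed

\section{Proof of Theorem \ref{th:2}}\label{sc:foliations}

\subsection{Families of regular Higgs bundles}\label{sc:families}
Let $S$ be an affine scheme of finite type. Let $(E,\phi)$ be an $S$-family of everywhere regular Higgs bundles with reduced characteristics. We also write $\Delta$ for the zero divisor of the discriminant in $X\times S$; it is finite and flat over $S$.

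The sheaves $\fc=\ker(\ad\phi)$ and $\fc^\vee\otimes\Omega_X=\coker(\ad\phi)$ are vector bundles, and they commute with base change. Both $\fc$ and $\fc^\vee$ embed into $\ft:=\fc(*\Delta)$. The differentials of the basic invariants are linearly independent at regular elements \cite{Ko}. They therefore give an isomorphism
\[
\fc^\vee\otimes\Omega_X\simeq\bigoplus_i\Omega_X^{\otimes d_i}.
\]
In this way we view $\eta\in\cB$ as a section of $\fc^\vee\otimes\Omega_X$.

Since $g\ge2$, only the summands with $d_i=1$ contribute to $H^1(\fc^\vee\otimes\Omega_X)$. So this group maps isomorphically to the corresponding group for the torus $G/[G,G]$. It contains the obstruction to the existence of $\partial$. It is also the second hypercohomology of $\ad E\to\ad E\otimes\Omega_X$, which contains the obstructions to the smoothness of $\lambda:\Cn\to\mathbb A^1$. For a torus, the first obstruction is the degree, and the others vanish in degree zero. Hence $\partial$ exists exactly in degree zero, $p_\sharp$ is a $\cB$-torsor, and $\Cn\to\mathbb A^1$ is smooth along $\Hg'$. In particular, $\MS$ is smooth.

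\begin{remark}
An automorphism of a regular Higgs bundle with reduced characteristic acts on $\ad E$ semisimply, with constant eigenvalues. On an eigenbundle $L$ with eigenvalue different from $1$, $\ad\phi$ is an isomorphism $L\to L\otimes\Omega_X$, so $L=0$. Thus all automorphisms are central, and $\MS$ is a gerbe over a smooth algebraic space. As in \cite{Ar}, Theorem~\ref{th:2}(1) can be read on this space.
\end{remark}

Consider the $O_S$-linear map
\[
\overline D:H^0(\ft/\fc)\to H^0((\ft/\fc^\vee)\otimes\Omega_X).
\]

\begin{lemma}\label{lm:Dbar}
The set $\cB'$ is open. If all characteristics in the family lie in $\cB'$, then $\overline D$ is injective. If in addition $S$ is reduced, the image of $\overline D$ contains every section whose residues vanish over all closed points of $S$.
\end{lemma}

\begin{proof}
First work on a formal disc, over a closed point of $S$. The annihilators of $D\fc$ and $\fc^\vee$ in $\ft$ are $D^{-1}(\fc^\vee)$ and $\fc$. So the kernel of $\overline D$ is dual to $K$, which equals $Y$ because $\phi$ is regular. Thus $\overline D$ is injective exactly in the non-degenerate case.

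Set $\ft_0=\fs\oplus\ft_+$. By the Cayley--Hamilton theorem, $\Delta\pi$ is a polynomial in $\ad A_0$ over $O$. Hence
\[
\fc\subset\ft_0\subset\fc^\vee\subset\Delta^{-1}\fc .
\]
For $n\ge0$, $Dt\in\Delta^{-n}\ft_0$ implies $t\in\Delta^{-n}\ft_0$. It follows that
\begin{equation}\label{eq:bound}
Dt\in\Delta^{-n}\fc^\vee\ \Longrightarrow\ t\in\Delta^{-n-2}\fc .
\end{equation}

Now $\overline D$ restricts to maps of vector bundles on $S$,
\[
\overline D_n:H^0(\fc(n\Delta)/\fc)\to H^0\bigl((\fc^\vee((n+1)\Delta)/\fc^\vee)\otimes\Omega_X\bigr).
\]
By \eqref{eq:bound}, a closed point is non-degenerate if and only if $\overline D_2$ is injective on its fiber. Applying this to the Hitchin section, we see that $\cB'$ is open.

If all points are non-degenerate, each $\overline D_n$ is the embedding of a subbundle. A section with pole at most $n\Delta$ and zero residues lies in the image of $\overline D_{n+2}$ at every closed point, by \eqref{eq:bound}. If $S$ is reduced, it therefore lies in the image.
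\end{proof}

\subsection{Construction of $\Phi$}
Let $(E,\phi,\partial)$ be an $S$-point of $\MS$. An \emph{extension} of it is a bundle with a $\lambda$-connection on $(X\times S)\LL$, together with an isomorphism to $(E\LL,\phi+\lambda\partial^\natural)$ off $\Delta$ whose reduction modulo $\lambda$ extends to an isomorphism on $X\times S$.

\begin{proposition}\label{pp:extension}
An extension is unique up to a unique isomorphism. It exists if $S$ is reduced.
\end{proposition}

\begin{proof}
We may work locally on $S$. So assume that $\Delta\subset P:=X_1\times S$ for an affine open $X_1\subset X$. Deformations of $E|_P$ are trivial.

For uniqueness we argue as in \cite[Section~4.1]{Ar}. Let $R\equiv1\pmod\lambda$ be a gauge transformation on $P\setminus\Delta$ between two $\lambda$-connections $\phi+\lambda\partial_1$ and $\phi+\lambda\partial_2$ that are regular on $P$. We must show that $R$ is regular.

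Suppose $R\equiv1+\lambda^kt$ modulo $\lambda^{k+1}$. Then $[\phi,t]$ is regular. Since $\coker(\ad\phi)$ is locally free, $[\phi,t]=[\phi,p]$ for a regular $p$. Removing the regular factor $\exp(\lambda^kp)$ from $R$, we may assume that $t\in\ft$. The coefficient of $\lambda^k$ in $\pi(\partial_2-\partial_1)$ is then $Dt$. So $\overline Dt=0$, and $t$ is regular by Lemma~\ref{lm:Dbar}. Remove the factor $\exp(\lambda^kt)$ and continue by induction.

For existence, represent $\partial$ on $P$ by a connection $\partial_*$. Consider $\widehat\partial=\partial_*+\sum_{k\ge1}\lambda^kB_k$, with $B_k$ regular on $P$. The coefficient of $\lambda^k$ in $\widehat\partial^{\,\ab}$ is $\pi B_k+e_k$, where $e_k$ depends only on the earlier terms.

On a formal disc over a closed point of $S$ we have $Y=0$. So by Section~\ref{sc:disc} and Lemma~\ref{lm:wasow}(2), $\widehat\partial^{\,\ab}$ differs there from $d+b\,dz$ by an element of $D\ft\LL$. Taking $B_k=0$, we see that $e_k$ has zero residues. By Lemma~\ref{lm:Dbar}, we can choose $B_k$ so that $\pi B_k+e_k=D\tau_k$ with $\tau_k\in\ft(P)$.

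After all these choices, $\widehat\partial^{\,\ab}=\partial^\natural+D\tau$ with $\tau=\sum_{k\ge1}\lambda^k\tau_k$. Glue $\phi+\lambda\widehat\partial$ on $P$ to $\phi+\lambda\partial^\natural$ off $\Delta$ by means of $\exp(-\lambda U)\exp(-\tau)$.
\end{proof}

Since $\MS$ is smooth, extensions exist on its smooth charts, and they descend by uniqueness. This defines $\Phi:\MS\LL\to\Cnf$, with reduction $p_\sharp$.

\subsection{The vector fields}
The following lemma defines $\zeta_\infty(\eta)$.

\begin{lemma}\label{lm:isomon}
Let $(E,\phi,\partial)$ be an $S$-point of $\MS$ with $S$ reduced, and let $\eta\in\cB$. There is a deformation of $(E,\phi,\partial)$ over $S[\epsilon]$, $\epsilon^2=0$, together with an isomorphism of deformations to $(E,\phi+\epsilon\eta,\partial^\natural)$ off $\Delta$. It is unique up to a unique isomorphism.
\end{lemma}

\begin{proof}
Keep $P$ and $\partial_*$ as above. On $P$, a deformation has the form $(\phi+\epsilon\tilde\eta,\partial_*+\epsilon B)$. The isomorphism has the form $1-\epsilon(u+t)$, with $u\in\ft^\perp$ and $t\in\ft$. The conditions on these data are
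\[
\tilde\eta=\eta+[\phi,u],\qquad \pi B=\pi\partial_*u+Dt .
\]
The first says that $\tilde\eta$ is a regular lift of $\eta$, and it determines $u$. Such a lift is unique up to a regular gauge transformation. By Lemma~\ref{lm:Dbar}, the second condition determines $t$ modulo $\fc$, which again amounts to a regular gauge transformation. It can be solved provided that $\pi\partial_*u$ has zero residues over closed points of $S$.

To check this, work on a formal disc, write $\partial_*=d+C\,dz$, and take $s\in\fs=\fa$. Then
\[
\res\langle\partial_*u,s\rangle=-([s,u],C).
\]
Since $V=0$, $\ad A_0$ is bijective on each non-zero $\fa$-weight space of $\fg_O$. So the components of $u$ of non-zero weight are regular. Hence $[s,u]$ is regular, and the residue vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
On a smooth chart $S$, the field $\zeta_\lambda(\eta)$ defines a family over $S[\epsilon]\LL$. Off $\Delta$ this family is
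\[
(E,\ \phi-\lambda\epsilon\eta,\ \partial^\natural+\epsilon\eta).
\]
Modulo $\lambda$, the identification of the underlying Higgs bundles extends across $\Delta$. Since
\[
(\phi-\lambda\epsilon\eta)+\lambda(\partial^\natural+\epsilon\eta)=\phi+\lambda\partial^\natural,
\]
the image of the family under $\Phi$ is an extension of the constant family over $S[\epsilon]$. By Proposition~\ref{pp:extension}, it is canonically the trivial deformation. Thus $\zeta_\lambda(\eta)$ is a section of the relative tangent sheaf of $\Phi$.

Modulo $\lambda^n$, the source and target of $\Phi$ are flat over $\C[\lambda]/(\lambda^n)$, and the reduction $p_\sharp$ is smooth and affine. Hence $\Phi$ is smooth and affine. The fields $\zeta_\lambda(\eta)$ trivialize its relative tangent bundle, because they do so modulo $\lambda$.

Consequently $[\zeta_\lambda(\eta_1),\zeta_\lambda(\eta_2)]=\zeta_\lambda(f)$ for a $\cB$-valued function $f$. The field $\zeta_\lambda(\eta)$ projects to the constant field $-\lambda\eta$ on $\cB'$. So $\lambda f=0$, and $f=0$. The commutator is polynomial in $\lambda$, so it vanishes for every $\lambda\in\C$ as well. The map $\eta\mapsto\zeta_\lambda(\eta)$ is injective at each point: this is clear for $\lambda=0$, and follows by projecting to $\cB'$ otherwise. This proves (1).

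On the preimage of an affine chart of $\Cnf$, the derivations $\zeta_\lambda(\eta)$ are locally nilpotent modulo $\lambda$, and hence modulo every $\lambda^n$. They therefore integrate to an action of $\cB$ over $\Cnf$. The morphism
\[
\cB\times\MS\LL\to\MS\LL\times_{\Cnf}\MS\LL
\]
is an isomorphism modulo $\lambda$. By flatness it is an isomorphism. This proves (2) and (3).
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sc:sharp}

\subsection{Degenerate characteristics}
Using a coordinate $z$ at $x$, regard $a$ as a map to $\fh/W$, and lift it to a Puiseux series $\tilde a(z)\in\fh$. Write the stabilizer of $\tilde a(0)$ as a product of irreducible Weyl groups $W_i$, of ranks $r_i$ and Coxeter numbers $h_i$. Let $p_i$ be a basic invariant of $W_i$ of degree $h_i$.

\begin{lemma}\label{lm:coxeter}
The multiplicity of $\Delta$ at $a(x)\in\fh/W$ is $\sum r_i$. The following are equivalent:
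\begin{enumerate}
\item $a$ is non-degenerate at $x$;
\item every $p_i(\tilde a)$ has a simple zero at $x$;
\item the tangent vector $a'(x)$ is not in the tangent cone of $\{\Delta=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use these facts from \cite[Ch.~V, \S6]{Bou}. The group $W_i$ has $r_ih_i$ roots, and its basic invariants other than $p_i$ have degree less than $h_i$. A Coxeter element has no non-zero fixed vector, and it has a regular eigenvector $v_i$ with eigenvalue $\exp(2\pi\sqrt{-1}/h_i)$.

The invariants of degree less than $h_i$ vanish on $v_i$, while the discriminant of $W_i$ does not. By homogeneity, this discriminant is a non-zero multiple of $p_i^{r_i}$ plus monomials with more than $r_i$ factors in the basic invariants. Near $a(x)$, $\Delta$ is a unit times the product of these discriminants. This gives the multiplicity and the equivalence of (2) and (3). Since $w_x\in\prod W_i$, it also gives
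\[
\ord_x\Delta(a)\ge\sum r_i\ge\rk(w_x-1),
\]
where the first inequality is an equality exactly when (2) holds. So (1) implies (2).

Assume (2), and let $\tilde a_i$ be the component of $\tilde a$ in the reflection representation of $W_i$. At $z=0$, all basic invariants of $z^{-1/h_i}\tilde a_i$ vanish except $p_i$, which is finite and non-zero. So the value of $z^{-1/h_i}\tilde a_i$ at $z=0$ is conjugate to a non-zero multiple of $v_i$. The monodromy multiplies this regular vector by $\exp(2\pi\sqrt{-1}/h_i)$. Hence the $i$-th component of $w_x$ is a Coxeter element, and the second inequality is an equality too.
\end{proof}

\begin{lemma}\label{lm:tangent}
If $\cU\not\subset\cB'$, there are $a_0\in\cU$ and $x_0\in X$ such that $a_0(x_0)$ is a smooth point of $\{\Delta=0\}$ and $a_0$ is tangent to $\{\Delta=0\}$ at $x_0$.
\end{lemma}

\begin{proof}
Let $Z\subset T(\fh/W)$ be the closure of the tangent bundle of the smooth locus of $\{\Delta=0\}$. It has pure codimension $2$. Every vector in a tangent cone of a reduced complex variety is a limit of tangent vectors at smooth points \cite{Wh}. So by Lemma~\ref{lm:coxeter}, the preimage of $Z$ under $(x,a)\mapsto(a(x),a'(x))$ is non-empty. All its components have codimension at most $2$ in $X\times\cU$.

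It remains to show that the part of this preimage where $a(x)$ is a singular point of $\{\Delta=0\}$ has codimension at least $3$. Each $\Omega_X^{\otimes d_i}$ is globally generated and has at least two independent sections. Hence, for all but finitely many $x$, the linear map $a\mapsto(a(x),a'(x))$ is surjective. For these $x$ we use that the part of $Z$ over the singular locus has codimension at least $3$. For the finitely many other $x$, the map $a\mapsto a(x)$ is still surjective, and the singular locus has codimension at least $2$ in $\fh/W$.
\end{proof}

\subsection{The obstruction}
Suppose that $\Phi$ extends and that $\cU\not\subset\cB'$. Take $(x_0,a_0)$ from Lemma~\ref{lm:tangent}. By Lemma~\ref{lm:coxeter}, exactly one pair of roots $\pm\alpha$ vanishes at a lift of $a_0(x_0)$ to $\fh$. The function $q=\alpha^2$ is a holomorphic local equation of $\{\Delta=0\}$ in $\fh/W$. Choose $\eta\in\cB$ such that $\eta(x_0)$ is transverse to this hypersurface.

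Choose affine neighborhoods $S\subset\cU$ of $a_0$ and $X_1\subset X$ of $x_0$. Set $P=X_1\times S$ and $S'=S\cap\cB'$. Let $(E,\phi)$ be the Hitchin section over $S$. It is everywhere regular and of degree zero, so it lifts to an $S$-point $(E,\phi,\partial)$ of $\MS(\cU)$ by Section~\ref{sc:families}. On $P$, choose a connection $\partial_*$ representing $\partial$ and a regular lift $\tilde\eta=\eta+[\phi,u]$ of $\eta$, with $u\in\ft^\perp$.

\emph{Step 1: an equation.} For $c\in\{0,1,-1\}$, apply the extension of $\Phi$ to $(E,\phi,\partial+c\eta)$. On $P$ we get a regular $\lambda$-connection
\[
\phi+\lambda(\partial_c+\lambda B_c+\cdots).
\]
Over $S'$ and off $\Delta$, it is isomorphic to $\phi+\lambda(\partial^\natural+c\eta)$ by a transformation equal to $1$ modulo $\lambda$. By Lemma~\ref{lm:wasow}, $\partial_c^\natural=\partial^\natural+c\eta$. So after a regular gauge transformation we may assume that $\partial_c=\partial_*+c\tilde\eta$.

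Let $u_c$ and $\beta_c$ be attached to $\partial_c$ by \eqref{eq:natural}. At the next order, \eqref{eq:wkb} and Lemma~\ref{lm:wasow}(2) show that $\pi B_c+\frac12\pi[u_c,\beta_c]$ is $D$-exact over $S'$. Taking the second difference in $c$, we get
\begin{equation}\label{eq:obstruction}
D\tau=\pi[u,\tilde\eta]+\pi B,
\end{equation}
where $B$ is regular on $P$ and $\tau$ is a rational section of $\fc$. This equation splits according to the center and the simple factors of $\fg$. We keep only its component in the simple factor $\fg_1$ that has $\alpha$ as a root.

\emph{Step 2: we may assume that $\tau$ has no vertical poles.} Suppose $\tau$ has a pole along $X_1\times Z$, for a prime divisor $Z\subset S$. The right side of \eqref{eq:obstruction} has no such pole, and $D$ is $O_S$-linear. So the leading coefficient of $\tau$ is a non-zero horizontal section of $\ft$ for general $a\in Z$.

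The monodromy of the cameral cover of such $a$ then fixes a non-zero vector of $\fh\cap\fg_1$. Hence $a$ comes from the Hitchin base of a maximal proper Levi subgroup $M$ whose Lie algebra does not contain $\fg_1$. That base has dimension $(g-1)\dim M+\dim Z(M)$. Its image in $\cB$ therefore has codimension at least
\[
(g-1)(\dim G-\dim M)-1 .
\]
This is greater than $1$, a contradiction, unless $g=2$ and $\fg_1=\mathfrak{sl}_2$.

In the remaining case we use the hyperelliptic involution, which fixes all holomorphic quadratic differentials. It acts on the summand $\Omega_X\oplus O_X\oplus\Omega_X^{-1}$ of $\ad E$ corresponding to $\fg_1$, and it preserves the components of $\phi$ and $\eta$ in this summand. Choose $X_1$ and the component of $\tilde\eta$ to be invariant. Averaging \eqref{eq:obstruction}, we make $\tau$ invariant. A non-zero horizontal section is the component of $\phi$ divided by a holomorphic $1$-form, so it is anti-invariant. It cannot be the leading coefficient of $\tau$.

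\emph{Step 3: a contradiction at $(x_0,a_0)$.} Work in a small analytic neighborhood of $(x_0,a_0)$ in $P$, with $E$ and $\Omega_X$ trivialized and $\phi=A_0\,dz$. Regard $q$ as an invariant function on an open subset of $\fg$, and also write $q$ for $q(A_0)$. Set $\dot q=\frac d{dc}q(A_0+c\tilde\eta)|_{c=0}$. By our choices,
\begin{equation}\label{eq:point}
q=0,\qquad q_z=0,\qquad \dot q\ne0\qquad\text{at }(x_0,a_0).
\end{equation}

The root $\alpha$ is a $D$-horizontal linear form on $\ft$, defined up to sign, with $\alpha(A_0)=q^{1/2}$. Off $\Delta$, the element $A_0+c\tilde\eta$ is conjugate modulo $c^3$ to $A_0+c\eta+\frac{c^2}2\pi[u,\tilde\eta]$. Therefore
\[
\alpha(\pi[u,\tilde\eta])=\frac{d^2}{dc^2}\,q(A_0+c\tilde\eta)^{1/2}\Big|_{c=0},
\qquad
\alpha(\pi B)=\frac d{dc}\,q(A_0+cB)^{1/2}\Big|_{c=0}.
\]
Write $\alpha(\tau)=fq^{-1/2}$ with $f$ meromorphic. Then \eqref{eq:obstruction} gives
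\[
\frac{\partial}{\partial z}\bigl(fq^{-1/2}\bigr)=-\tfrac14\dot q^{\,2}q^{-3/2}+kq^{-1/2}
\]
for a holomorphic function $k$.

By Step 2, $f$ has no vertical poles. Along any other divisor, including the smooth divisor $q=0$, differentiation in $z$ raises the order of a pole by one. Hence $f$ is holomorphic. Multiplying by $q^{3/2}$, we obtain
\[
qf_z-\tfrac12fq_z=-\tfrac14\dot q^{\,2}+kq .
\]
This contradicts \eqref{eq:point}, and Theorem~\ref{th:3} is proved. \qed

\end{document}
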